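\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gL}{\mathfrak L}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gQ}{\mathfrak Q}
\newcommand{\h}{\mathfrak h}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Conformal subalgebras without finiteness conditions]
{Conformal subalgebras of lattice vertex algebras without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roitman described the root systems of those homogeneous conformal subalgebras of a lattice vertex superalgebra $V_\Lambda$ which are stable under the Heisenberg algebra and have an almost finite set of roots. We remove both restrictions. If an arbitrary integral lattice $\Lambda$ is spanned by a connected symmetric set $S$, then the vertex operators attached to $S$ generate all of $V_\Lambda$ as a conformal algebra, except in three explicit cases. We deduce a classification of all root systems in semi-positive definite lattices and in even Lorentzian lattices. For positive definite lattices we also list the Heisenberg-stable subalgebras with a given irreducible spanning root system.
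\end{abstract}

\maketitle

\section*{Introduction}

Vertex operators entered Lie theory as a way of writing down representations. Frenkel and Kac \cite{fk} and Segal \cite{segal} obtained the basic representation of a simply-laced affine algebra from operators attached to the vectors of norm 2 in a root lattice. Such operators exist for all vectors of any integral lattice $\Lambda$, and they generate the lattice vertex superalgebra $V_\Lambda=\bigoplus_{\lambda\in\Lambda}V_\lambda$, see \cite{bor,kac2}. The Fourier coefficients of the fields in any {\it conformal subalgebra} $\gL\subset V_\Lambda$ span a Lie superalgebra. So one would like to know what these subalgebras are.

This problem was taken up by Roitman \cite{roit}. He considered homogeneous subalgebras $\gL=\bigoplus\gL_\lambda$ whose {\it root system} $\Delta=\{\lambda\ne0\mid\gL_\lambda\ne0\}$ satisfies $\Delta=-\Delta$, under two restrictions:
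\begin{itemize}
\item $\Lambda$ is semi-positive definite and $\Delta$ is {\it almost finite}, that is, finite modulo the radical of the form;
\item $\gL$ is stable under the Heisenberg conformal algebra $\gH\subset V_0$.
\end{itemize}
In positive definite lattices he found the types $A$, $D$, $E$, $B$, $C$, $BC$ and two more, $B^0$ and $B_1'$. He also proved that the vertex operators attached to $\pm\alpha$ generate the whole of $V_{\Z\alpha}$ if $(\alpha|\alpha)\ge5$. We know of no later work that relaxes the two restrictions.

Here we drop both of them. The second has no effect on root systems: the roots of any homogeneous conformal subalgebra are the roots of an $\gH$-stable one (Theorem~\ref{thm:closed}). The first is replaced by our main result, Theorem~\ref{thm:main}, which holds in any rank and signature and allows the form to be degenerate. It says that the vertex operators attached to a connected symmetric set $S$ spanning $\Lambda$ generate a {\it proper} conformal subalgebra of $V_\Lambda$ exactly in the following cases: all norms in $S$ are at most 2, or $\Lambda$ is semi-positive definite and, modulo the radical, $S$ lies in $B_1'$ or in $BC_n$.

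In a semi-positive definite lattice, therefore, an irreducible root system is either almost finite or consists of all non-zero vectors of a sublattice. Theorems~\ref{thm:pd} and \ref{thm:spd} give the full list. It includes finite systems of type $BC$ which are missing from \cite[Theorem 3]{roit}. In other lattices only the systems with all norms at most 2 remain to be understood. We determine them for even Lorentzian lattices in Theorem~\ref{thm:lor}. For the remaining lattices we have a criterion for such systems but no list. Proposition~\ref{prop:at} indicates why: deciding whether a vector is a root includes computing the Alon--Tarsi number of an arbitrary graph.

For positive definite lattices we go further. If there are no roots of norm 1, then the symmetry $\Delta=-\Delta$ is automatic whenever $\gL$ generates $V_\Lambda$ as a vertex algebra (Theorem~\ref{thm:sym}). Also, we classify the $\gH$-stable subalgebras themselves, and not only their root systems (Theorem~\ref{thm:alg}).

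Our tool is a calculus of normally ordered products of vertex operators at several points, whose charges need not lie in the lattice. The model for these is the two-point vertex operator of Date, Jimbo, Kashiwara and Miwa for $gl_\infty$, see \cite[Chapter 14]{kac1}. The idea of studying a subspace through the zeros and poles of its matrix coefficients is taken from Feigin and Stoyanovsky \cite{fs}. The {\it vertex} subalgebras generated by sets of vertex operators were studied in \cite{comb,mp,kaw}.

The paper is organized as follows. In \S\ref{sec:va} we fix notation and recall the examples. In \S\ref{sec:multi} we develop the calculus and derive constraints on proper subalgebras. Root systems are classified in \S\ref{sec:roots}, and $\gH$-stable subalgebras in \S\ref{sec:alg}.

\smallskip
The ground field $\Bbbk$ has characteristic 0. We take it to be algebraically closed, which does not affect root systems. Statements of \cite{roit} are numbered as in the arXiv version.

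\section{Conformal and vertex algebras}\label{sec:va}

\subsection{Conformal subalgebras}
Let $V$ be a vertex superalgebra with vacuum $\vac$, translation operator $D$ and fields $Y(a,z)=\sum a(n)z^{-n-1}$, see \cite{kac2}. A {\it conformal subalgebra} is a subsuperspace closed under $D$ and the products $a(n)b$, $n\ge0$. Two elements {\it commute} if all these products vanish.

We use some standard consequences of quasisymmetry and of the formula $[a(m),b(n)]=\sum_j\binom mj(a(j)b)(m+n-j)$. The conformal subalgebra $\gL$ generated by a set $X$ is spanned over $\Bbbk[D]$ by the elements
\begin{equation}\label{eq:normed}
a_1(m_1)\cdots a_{n-1}(m_{n-1})\,a_n,\qquad a_i\in X,\quad m_i\ge0.
\end{equation}
If the non-negative modes of $X$ preserve a subspace or kill a vector, then so do those of $\gL$. If the non-negative modes of $a$ map $X$ into $\gL$, then they preserve $\gL$.

\subsection{Lattice vertex algebras}
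A {\it lattice} $\Lambda$ is a free abelian group of finite rank with a symmetric integer-valued form, possibly degenerate or indefinite. We call $\lambda^2=(\lambda|\lambda)$ the {\it norm} of $\lambda$. Let $\h=\Bbbk\otimes\Lambda$, and let $\Lambda_0$ and $\h_0$ be the radicals of the form. A bar denotes the image modulo the radical.

The space $V_0$ is the polynomial ring in the $h(-n)$, $h\in\h$, $n\ge1$, and $V_\lambda=V_0v_\lambda$ is a free module of rank one over it, with $v_0=\vac$. The {\it order} of $Pv_\lambda$ is the ordinary degree of the polynomial $P$. The word {\it degree} refers to the grading with $\deg h(-n)=n$ and $\deg v_\lambda=\lambda^2/2$, for which $\deg a(n)b=\deg a+\deg b-n-1$. For $n>0$ the operator $h(n)$ is the derivation $h'(-m)\mapsto n\delta_{mn}(h|h')$, and $h(0)=(h|\lambda)$ on $V_\lambda$. Put $\varphi_h(z)=\sum_{n\ge1}h(-n)z^n/n$. Then
\begin{equation}\label{eq:vo}
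Y(v_\alpha,z)\,Pv_\beta=\pm z^{(\alpha|\beta)}\exp\varphi_\alpha(z)\,P^{\alpha,z}\,v_{\alpha+\beta},
\end{equation}
where $P^{\alpha,z}$ is obtained from $P$ by the substitution $h(-n)\mapsto h(-n)-(\alpha|h)z^{-n}$. The sign depends only on $\alpha$ and $\beta$. The field of $Pv_\alpha$ is the normally ordered product of $Y(v_\alpha,z)$ with $P$, in which $h(-n)$ is replaced by $\partial_z^{n-1}h(z)/(n-1)!$, where $h(z)=\sum h(m)z^{-m-1}$.

The automorphism $-1$ of $\Lambda$ lifts to an involution $\sigma$ of $V_\Lambda$. For $e\in\h$ of norm 1 put $\omega_e=\frac12e(-1)^2\vac$. If the form is non-degenerate, the sum $\omega$ of the $\omega_e$ over an orthonormal basis is the Virasoro element.

The Heisenberg conformal algebra $\gH$ consists of the elements of $V_0$ of order at most 1. A subspace is {\it $\gH$-stable} if it is preserved by all $h(n)$, $n\ge0$. When the form is non-degenerate, such a subspace is homogeneous, and it contains $v_\lambda$ whenever it meets $V_\lambda$ non-trivially.

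The {\it roots} of a homogeneous conformal subalgebra $\gL$ are the $\lambda\ne0$ such that $\gL_\lambda=\gL\cap V_\lambda\ne0$. For $S\subset\Lambda$ let $\gL(S)$ be the conformal subalgebra generated by the $v_\lambda$, $\lambda\in S$. It is homogeneous and $\gH$-stable. We denote its set of roots by $\cl S$. A non-empty set $S\subset\Lambda\ssm0$ is {\it symmetric} if $S=-S$, and {\it connected} if the graph on $S$ that joins non-orthogonal vectors is connected.

\subsection{Examples}
Each of the following is an $\gH$-stable conformal subalgebra, cf.\ \cite{roit}.

\subsubsection{Elements of degree at most 1}\label{ex:one}
These elements are closed under the products $a(n)b$, $n\ge0$, so they span a conformal subalgebra over $\Bbbk[D]$. Its roots are all non-zero vectors of norm at most 2. It is proper if $\Lambda\ne0$, since it meets $V_0$ in $\gH$. For a simply-laced root lattice we get the affine conformal algebra, of type $A$, $D$ or $E$. For $\Z^n$ the roots form the system $B_n$.

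\subsubsection{The $N=2$ superalgebra}
If $\Lambda=\Z\alpha$ and $\alpha^2=3$, then \eqref{eq:vo} gives $\gL(\{\pm\alpha\})=\Bbbk[D]v_\alpha+\Bbbk[D]v_{-\alpha}+\gH+\Bbbk[D]\omega$. The set $\{\pm\alpha\}$ is denoted by $B_1'$.

\subsubsection{Quadratic fermionic algebras}
Let $e_1,\dots,e_n$ be the orthonormal basis of $\Z^n$ and $F=\{\pm e_i\}$. Put
$$
C_n=(F+F)\ssm0,\qquad BC_n=F\cup C_n,\qquad B_n^0=F\cup\{e_i-e_j\mid i\ne j\}.
$$
We list $B_1$ as $B_1^0$. By the boson--fermion correspondence \cite{kac2}, $V_{\Z^n}$ is the exterior algebra on the $v_f(-m)$, $f\in F$, $m\ge1$. For $m\ge0$ the mode $v_f(m)$ is, up to sign, the partial derivative with respect to $v_{-f}(-m-1)$. The elements of exterior degree at most 2 form a conformal subalgebra $\gQ$. For $\Delta=BC_n$, $C_n$ or $B_n^0$ it has the subalgebra $\gQ(\Delta)=\gQ_0\oplus\bigoplus_{\lambda\in\Delta}\gQ_\lambda$. The algebra $\gQ(C_1)$ is the algebra $\widehat{\mathfrak K}$ of \cite{roit}.

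\section{Multilocal vertex operators}\label{sec:multi}

\subsection{Words}
Let $\lambda_1,\dots,\lambda_r\in\h$ be vectors whose sum $\lambda$ lies in $\Lambda$. Put
$$
E(\lambda_1,\dots,\lambda_r;x_1,\dots,x_r)=\exp\Big(\sum_i\varphi_{\lambda_i}(x_i)\Big)v_\lambda\in V_\lambda[[x_1,\dots,x_r]].
$$
The span of the coefficients of this series is denoted by $[\lambda_1,\dots,\lambda_r]$ and is called the {\it word} with {\it letters} $\lambda_i$. For example, $[\lambda]=\Bbbk[D]v_\lambda$.

The order of the letters is immaterial, and zero letters can be omitted. Setting $x_1=x_2$ gives $[\lambda_1+\lambda_2,\lambda_3,\dots]\subset[\lambda_1,\lambda_2,\lambda_3,\dots]$; we call this {\it merging}. Suppose the letters depend polynomially on some parameters and have constant sum. Then the coefficients of $E$ are polynomial in the parameters. So a subspace which contains the word for a Zariski dense set of values contains it for all values.

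The field of $E(\boldsymbol\lambda;x)$ at $t$ is the normally ordered product of $Y(v_\lambda,t)$ and $\exp\sum_i\int_t^{t+x_i}\lambda_i(z)\,dz$. Also, for $n\ge0$ the operator $h(n)$ multiplies $E(\boldsymbol\mu;y)$ by $\sum_j(h|\mu_j)y_j^n$. Hence
\begin{equation}\label{eq:ope}
Y\big(E(\boldsymbol\lambda;x),t\big)E(\boldsymbol\mu;y)=\pm\prod_{i,j}(t+x_i-y_j)^{(\lambda_i|\mu_j)}\,E(\boldsymbol\lambda,\boldsymbol\mu;x+t,y).
\end{equation}
The product stands for $t^{(\lambda|\mu)}\prod\big(1+(x_i-y_j)/t\big)^{(\lambda_i|\mu_j)}\in\Bbbk((t))[[x,y]]$.

Multiplying a series by a non-zero scalar polynomial does not change the span of its coefficients. So in $V_{\Z^n}$ formula \eqref{eq:ope} gives $\gQ_f=[f]$, \ $\gQ_0=\sum_i[e_i,-e_i]$, and $\gQ_{f+f'}=[f,f']$ for $f+f'\ne0$.

\begin{lemma}\label{lem:words}
Let a conformal subalgebra $\gL$ contain $[\lambda_1,\dots,\lambda_r]$ and $[\mu_1,\dots,\mu_s]$.
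\begin{itemize}
\item[(a)] {\rm(Concatenation.)} If $(\lambda_1|\mu_1)\notin\Z$, then $[\lambda_1,\dots,\lambda_r,\mu_1,\dots,\mu_s]\subset\gL$.
\item[(b)] {\rm(Contraction.)} If $(\lambda_1|\mu_1)$ is a negative integer, then
$$[\lambda_1+\mu_1,\lambda_2,\dots,\lambda_r,\mu_2,\dots,\mu_s]\subset\gL.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ be a linear functional on $V_\Lambda$ vanishing on $\gL$. Put $A=\Bbbk[[t,x,y]]$ and $u=\xi E(\boldsymbol\lambda,\boldsymbol\mu;x+t,y)\in A$. The elements $\ell_{ij}=t+x_i-y_j$ are pairwise non-associate primes of the factorial ring $A$. The coefficients of the negative powers of $t$ in \eqref{eq:ope} lie in $\gL$. Therefore $w=u\prod\ell_{ij}^{(\lambda_i|\mu_j)}$ also lies in $A$.

Suppose $u\ne0$. Then $w\ne0$, and in the fraction field of $A$ we have
$$
\frac{\partial_tw}w-\frac{\partial_tu}u=\sum_{i,j}\frac{(\lambda_i|\mu_j)}{\ell_{ij}}.
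$$
Comparing the residues along $\ell_{11}$ gives $\operatorname{ord}_{\ell_{11}}w-\operatorname{ord}_{\ell_{11}}u=(\lambda_1|\mu_1)$. In case (a) this is impossible, so $u=0$. In case (b) it shows that $\ell_{11}$ divides $u$, so $u$ vanishes at $t=0$, $x_1=y_1$. Since $\xi$ is arbitrary, both claims follow.
\end{proof}

\subsection{Producing words with two letters}

\begin{lemma}\label{lem:two}
Let $e\in\h$ have norm 1, and let a conformal subalgebra $\gL$ contain $\vac$, $e(-1)\vac$ and $\omega_e$.
\begin{itemize}
\item[(a)] If $v_\beta\in\gL$ and $c=(\beta|e)$, then $[ce,\beta-ce]\subset\gL$.
\item[(b)] If $\gL$ contains an element of degree 3 of $\Bbbk[e(-1),e(-2),\dots]$ in which $e(-1)^3$ occurs, then $[e,-e]\subset\gL$.
\end{itemize}
\end{lemma}

\begin{proof}
The operators $\omega_e(0)$ and $D$ act on $E(ce,\beta-ce;x,y)$ as $\partial_x$ and $\partial_x+\partial_y$. This gives (a).

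In (b), $\gL$ contains all elements of $\Bbbk[e(-1),e(-2),\dots]$ of degree at most 3. The word $[e,-e]$ is the conformal algebra $\widehat{\mathfrak W}$ of differential operators \cite[Lemma 4]{roit}. It is spanned over $\Bbbk[D]$ by $\vac$ and elements $p_m$ of degree $m+1$, $m\ge0$. Its multiplication table gives $p_2(1)p_m\equiv\binom{m+2}2p_{m+1}$ modulo $\sum_{k\le m}\Bbbk[D]p_k$. So it is generated in degrees at most 3.
\end{proof}

Let $\mu=ke$ with $k\ne0$. The hypothesis of the lemma holds if $\gL$ contains the first three coefficients of $\exp\varphi_\mu(z)\vac$, and that of (b) holds if it also contains the fourth. Both are true if $[\mu,-\mu]\subset\gL$. If $v_{\pm\mu}\in\gL$, then by \eqref{eq:vo} part (a) applies when $\mu^2\ge3$, and part (b) applies when $\mu^2\ge4$.

\subsection{Constraints on a proper subalgebra}
In this subsection $S$ is a connected symmetric set spanning $\Lambda$, and $\gL$ is a $\sigma$-stable conformal subalgebra with
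$$\gL(S)\subset\gL\ne V_\Lambda.$$
Note that together with any word, $\gL$ contains the word with opposite letters.

\begin{proposition}\label{prop:int}
\begin{itemize}
\item[(a)] Any two letters of words contained in $\gL$ have an integer scalar product.
\item[(b)] If $[\mu,-\mu]\subset\gL$, then $\mu^2=1$ or $\mu\in\h_0$.
\item[(c)] All vectors of $S$ have norm at most 4.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Call $h\in\h$ {\it free} if $[ch,-ch]\subset\gL$ for all $c\in\Bbbk$. Suppose that $\gL$ contains words $[\lambda_1,\dots]$ and $[\mu_1,\dots]$ with $(\lambda_1|\mu_1)\notin\Z$. Concatenate them. The result has both $\lambda_1$ and $\mu_1$ as letters, so we can go on appending either word or its opposite. Using each of the four words $k$ times and merging, we get $[k\mu_1,-k\mu_1]\subset\gL$ for all $k\ge1$. Thus $\mu_1$ is free.

If $h$ is free and $\gamma\in S$ is not orthogonal to $h$, the same argument applied to $[ch,-ch]$ and $[\gamma]$, for a suitable $c$, shows that $\gamma$ is free. Now $\mu_1\notin\h_0$, and $S$ is connected and spans $\h$. So all of $S$ is free.

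Take any $\gamma_1,\dots,\gamma_n\in S$. Let $\beta_1,\dots,\beta_m$ be a walk in $S$ that visits a neighbour of each $\gamma_j$. For all sufficiently small non-zero rational $c_i$, concatenation gives
$$
[c_1\beta_1,-c_1\beta_1,\dots,c_m\beta_m,-c_m\beta_m,\gamma_1,\dots,\gamma_n]\subset\gL.
$$
By density this holds for all $c_i$. Take the coefficient of $\prod_{i\in J}c_i$, where $J\subset\{1,\dots,m\}$. We find that $\gL$ contains $\prod_{i\in J}\beta_i(-k_i)\,v_{\gamma_1+\dots+\gamma_n}$ for all $k_i\ge1$. A walk can visit any given elements of $S$ as often as we like, so these vectors span $V_\Lambda$. This is a contradiction.

(b) Suppose that $\mu^2=0$ and $\mu\notin\h_0$. By (a) there is $\gamma\in S$ such that $(\mu|\gamma)$ is a negative integer. Contracting $[\gamma]$ repeatedly with $[\mu,-\mu]$ and merging, we get $[\gamma+m\mu,-m\mu]\subset\gL$ for all $m\ge1$. Then this holds for all $m\in\Bbbk$, which contradicts (a).

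Suppose that $\mu^2\ne0$, and write $\mu=ke$ with $e^2=1$. By Lemma~\ref{lem:two}, $[e,-e]\subset\gL$. So $k=(\mu|e)$ is an integer, and we may take it positive. Contraction with $[e,-e]$ replaces a letter $\pm je$, $j>0$, by the two letters $\pm(j-1)e$ and $\pm e$. Hence $\gL$ contains $w_k$, where $w_m$ is the word with $m$ letters $e$ and $m$ letters $-e$. Contracting $w_m$ with itself gives $w_{2m-1}$. If $k\ge2$, then $[me,-me]\subset\gL$ for infinitely many $m$, hence for all $m\in\Bbbk$. This contradicts (a), so $k=1$.

(c) Let $\alpha=ke\in S$, where $e^2=1$ and $\alpha^2\ge4$. Again $[e,-e]\subset\gL$, and we may assume that $k\ge2$ is an integer. Contraction gives $[e,(k-1)e]\subset\gL$. Contracting this word with its opposite gives $[(k-1)e,-(k-1)e]\subset\gL$. By (b), $k=2$.
\end{proof}

\begin{proposition}\label{prop:frame}
Suppose that the set $F=\{f\in\h\mid f^2=1,\ [f,-f]\subset\gL\}$ is not empty.
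\begin{itemize}
\item[(a)] We have $\ol F=\{\pm e_1,\dots,\pm e_n\}$ for an orthonormal basis $e_1,\dots,e_n$ of $\ol\h$, and $\ol S\subset BC_n$. In particular, $\Lambda$ is semi-positive definite.
\item[(b)] If $\Lambda$ is positive definite and $\gL$ is homogeneous with set of roots $S$, then $S$ is $C_n$, $BC_n$ or $B_n^0$, and $\gQ(S)\subset\gL$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Scalar products in $F\cup S$ are integers. If $f,f'\in F$ and $(f|f')<0$, then contraction and merging give $[f+f',-f-f']\subset\gL$. The norm of $f+f'$ is even, so $f+f'\in\h_0$ by Proposition~\ref{prop:int}(b). Thus $\ol F=\{\pm e_1,\dots,\pm e_n\}$ with orthonormal $e_i$.

Let $\beta\in S$ and $f\in F$ satisfy $c=(\beta|f)>0$, and put $\mu=\beta-cf$. By Lemma~\ref{lem:two}(a), $[cf,\mu]\subset\gL$. Contracting this word with its opposite gives $[\mu,-\mu]\subset\gL$. If $\mu\in\h_0$, then $c\le2$ by Proposition~\ref{prop:int}(c). Otherwise $\mu\in F$. In that case we may contract $\mu$ with $-\mu$ instead, which gives $[cf,-cf]\subset\gL$ and so $c=1$. Therefore $\ol\beta\in BC_n$ for every $\beta\in S$ not orthogonal to $F$. A neighbour of such a $\beta$ is again not orthogonal to $F$. Since $S$ is connected and spans $\h$, (a) follows.

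(b) We have just seen that $[f,f']\subset\gL$ if $f\ne f'$ and $f+f'\in S$. For $f=f'$ the same follows by contracting $[2f]$ with $[f,-f]$. Write $f\sim f'$ if $[f,-f']\subset\gL$, or equivalently if $f-f'\in S\cup0$. This relation is transitive by contraction. So it is an equivalence relation on $F$, compatible with negation. Since $S$ is connected, we can change signs so that $e_1\sim\dots\sim e_n$.

If $S$ contains one element of $F$, then by contraction and symmetry it contains all of them. If there is one equivalence class, then $S$ is $C_n$ or $BC_n$. If there are two, the roots of even norm are the $e_i-e_j$. These do not span $\h$, so $S=B_n^0$. In each case $\gL$ contains the words which make up $\gQ(S)$.
\end{proof}

\section{Root systems of conformal subalgebras}\label{sec:roots}

\subsection{Closed sets}
Call an iterated Laurent series in $z_1,\dots,z_{n-1}$ {\it singular} if it contains a monomial all of whose exponents are negative. Call a sequence $\alpha_1,\dots,\alpha_n\in\Lambda$ {\it singular} if the function
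$$
g=\prod_{i<j}(z_i-z_j)^{(\alpha_i|\alpha_j)},\qquad z_n=0,
$$
expanded in the domain $|z_1|>\dots>|z_{n-1}|$, is singular. A sequence of length 1 is always singular. A set $\Delta\subset\Lambda\ssm0$ is {\it closed} if the sum of every singular sequence in $\Delta$ lies in $\Delta\cup0$.

\begin{theorem}\label{thm:closed}
For any $S\subset\Lambda$, the set $\cl S$ consists of the non-zero sums of singular sequences in $S$. For $\Delta\subset\Lambda\ssm0$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Delta$ is the set of roots of a homogeneous conformal subalgebra;
\item[(b)] $\Delta$ is closed;
\item[(c)] $\Delta$ is the set of roots of the $\gH$-stable subalgebra $\gL(\Delta)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $K$ be the fraction field of the polynomial ring $V_0$. The non-singular series in $K((z_1))\cdots((z_{n-1}))$ form a module over $K[[z_1,\dots,z_{n-1}]]$. Hence multiplication by a power series with non-zero constant term preserves both singularity and non-singularity.

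Let $a_i=P_iv_{\alpha_i}$ be non-zero of order $d_i$, and let $P_i'$ be the component of $P_i$ of order $d_i$. Moving the annihilation operators to the right, we get
\begin{equation}\label{eq:wick}
Y(a_1,z_1)\cdots Y(a_{n-1},z_{n-1})\,a_n=\pm\,g\,Q\,E(\alpha_1,\dots,\alpha_n;z_1,\dots,z_n),
\end{equation}
where $Q$ is the sum of $\prod_i(e^{z_iD}P_i')$ and of terms of order less than $\sum d_i$. The coefficients of the monomials with negative exponents in \eqref{eq:wick} are the products \eqref{eq:normed}. So one of these products is non-zero if and only if $gQ$ is singular.

If all $P_i=1$, then $Q=1$. This proves the first statement and (b)$\Rightarrow$(c). In general, if $g$ is singular, then so is $g\prod_i(e^{z_iD}P_i')$. This is the component of $gQ$ of highest order, so $gQ$ is singular too. This proves (a)$\Rightarrow$(b), and (c)$\Rightarrow$(a) is trivial.
\end{proof}

Singularity depends only on the Gram matrix. Hence the operation $S\mapsto\cl S\cup0$ commutes with homomorphisms that preserve the form, such as $\Lambda\to\ol\Lambda$.

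\begin{lemma}\label{lem:refl}
Let $\Delta$ be closed and $\beta,\gamma\in\Delta$.
\begin{itemize}
\item[(a)] {\rm(Partial summation.)} If $(\beta|\gamma)<0$, then $\beta+\gamma\in\Delta\cup0$.
\item[(b)] If $-\gamma\in\Delta$, the norm $\gamma^2=2a$ is even and positive, and $a$ divides $(\beta|\gamma)$, then the reflection $s_\gamma$ maps $\beta$ into $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the case of a sequence of length 2. In (b) we may assume that $(\beta|\gamma)=-ma$ with $m>0$. For the sequence $\gamma,\dots,\gamma,\beta$ with $m$ terms $\gamma$ we have $g=\pm\prod_iz_i^{-a}\prod_{i\ne j}(1-z_i/z_j)^a$. By Dyson's identity \cite{good} the last product has constant term $(ma)!/a!^m\ne0$. So the sequence is singular, and its sum is $s_\gamma\beta$.
\end{proof}

A {\it root system} is a closed set $\Delta=-\Delta$. We call it {\it irreducible} if $\Delta=\cl S$ for a connected symmetric set $S$. The algebras $\gL(S)$ attached to orthogonal sets commute, so a union of pairwise orthogonal root systems is a root system. Conversely, let $\Delta$ be a root system and let $\Delta^\times$ be the set of roots not orthogonal to all of $\Delta$. The connected components $S_i$ of $\Delta^\times$ are symmetric. Then $\Delta$ is the union of the pairwise orthogonal irreducible systems $\cl{S_i}$ and of a symmetric set of vectors orthogonal to $\Delta$. Thus it is enough to classify the irreducible root systems that span $\Lambda$.

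\subsection{Case of an arbitrary lattice}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be any lattice, and let $S$ be a connected symmetric set spanning $\Lambda$. Then $\gL(S)\ne V_\Lambda$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] all vectors of $S$ have norm at most 2;
\item[(ii)] $\Lambda$ is semi-positive definite and $\ol S=B_1'$;
\item[(iii)] $\Lambda$ is semi-positive definite and $\ol S$ is isometric to a subset of some $BC_n$.
\end{itemize}
Consequently, an irreducible root system spanning $\Lambda$ either equals $\Lambda\ssm0$, or has all norms at most 2, or is an almost finite subset of a semi-positive definite lattice.
\end{theorem}

\begin{proof}
In case (i), $\gL(S)$ lies in the algebra of \S\ref{ex:one}. In cases (ii) and (iii), $\ol{\cl S}$ is finite, because $B_1'$ and $BC_n$ are closed. So in all three cases $\gL(S)$ is proper, and $\cl S$ is as stated.

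Conversely, let $\gL=\gL(S)$ be proper and suppose that (i) fails. By Proposition~\ref{prop:int}(c), some $\alpha\in S$ has norm 3 or 4. If $\alpha^2=4$, then $[\alpha/2,-\alpha/2]\subset\gL$ by Lemma~\ref{lem:two}(b), and Proposition~\ref{prop:frame} gives (iii).

Let $\alpha^2=3$, and let $\beta\in S$ be a neighbour of $\alpha$. Put $c=(\alpha|\beta)/3\ne0$ and $\mu=\beta-c\alpha$. By Lemma~\ref{lem:two}(a), $[c\alpha,\mu]\subset\gL$. Then $3c^2\in\Z$ by Proposition~\ref{prop:int}(a), so $c\in\Z$. Contracting the word with its opposite gives $[\mu,-\mu]\subset\gL$. If $\mu^2=1$, the other contraction gives $[c\alpha,-c\alpha]\subset\gL$, contrary to Proposition~\ref{prop:int}(b). Hence $\mu\in\h_0$. Now $3c^2=\beta^2\le4$, so $\ol\beta=\pm\ol\alpha$. Since $S$ is connected, (ii) holds.
\end{proof}

For positive definite lattices of rank 1 this is contained in \cite[Proposition 2]{roit}. There it is derived from the maximality of $\widehat{\mathfrak W}$ in $V_0$, which we have not used.

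\subsection{Case when the form is positive definite}

\begin{theorem}\label{thm:pd}
The irreducible root systems spanning a positive definite lattice $\Lambda$ are $\Lambda\ssm0$ and, when they span $\Lambda$, the systems
$$
A_n,\quad D_n,\quad E_6,\quad E_7,\quad E_8,\quad B_n\ (n\ge2),\quad B_n^0,\quad C_n,\quad BC_n,\quad B_1'.
$$
\end{theorem}

The finite members of this list are those of \cite[Theorem 2]{roit}.

\begin{proof}
All these sets are connected, and they occur as sets of roots in \S\ref{sec:va}. Let $\Delta\ne\Lambda\ssm0$ be irreducible and span $\Lambda$. Then $\Delta$ is connected and $\gL(\Delta)\ne V_\Lambda$. If there is a root of norm 3, then $\Delta=B_1'$ by Theorem~\ref{thm:main}. If there is a root of norm 4, then $\Delta$ is $C_n$ or $BC_n$ by Proposition~\ref{prop:frame}(b). If all norms are 2, then $\Delta$ is stable under its reflections and is of type $A$, $D$ or $E$.

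In the remaining case the norms are at most 2, and there are roots of norm 1, say $\pm e_1,\dots,\pm e_n$. They are orthonormal. By partial summation, a root of norm 2 not orthogonal to all of them has the form $\pm e_i\pm e_j$. By connectedness $\Delta\subset B_n$, and after changing signs we have $e_i-e_j\in\Delta$ for the edges $ij$ of a tree on $\{1,\dots,n\}$. The corresponding reflections generate all permutations of the $e_i$. So $\Delta$ is $B_n^0$ or $B_n$.
\end{proof}

\subsection{Case when the form is semi-positive definite}
If $\Delta$ is an irreducible root system, then so is $\Phi=\ol\Delta\ssm0$, and $\Phi$ is given by Theorem~\ref{thm:pd}. For a sublattice $M\subset\Lambda$ with $\ol M=\Z\Phi$ put
$$
M(\Phi)=\{\lambda\in M\ssm0\mid\ol\lambda\in\Phi\cup0\}.
$$

\begin{theorem}\label{thm:spd}
Let $\Lambda$ be semi-positive definite, and let $\Phi\subset\ol\Lambda$ be an irreducible root system. The irreducible root systems $\Delta\subset\Lambda$ with $\ol\Delta\ssm0=\Phi$ are exactly the following.
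\begin{itemize}
\item[(a)] If $\Phi$ is not of type $B$, $B^0$ or $BC$, they are the sets $M(\Phi)$.
\item[(b)] Otherwise, let $\Phi_i$ be the connected components of the set of roots of even norm in $\Phi$. (There are none for $B_1^0$, two for $B_2$, and one in all other cases.) Then
$$
\Delta=\bigcup_iM_i(\Phi_i)\ \cup\ \Sigma\ \cup\ (Z\ssm0),\qquad Z=(\Sigma+\Sigma)\cap\Lambda_0.
$$
Here the $M_i$ are any sublattices with $\ol{M_i}=\Z\Phi_i$. The set $\Sigma$ is any symmetric set which projects onto the roots of norm 1 in $\Phi$ and is stable under the reflections in the non-isotropic vectors of all $M_i(\Phi_i)$.
\end{itemize}
\end{theorem}

For finite $\Phi$, part (a) is essentially \cite[Theorem 4]{roit}.

\begin{proof}
(a) The set $M(\Phi)$ is closed because $\Phi$ is. Its isotropic elements are partial sums of the others, so it is irreducible.

Conversely, let $\Delta$ be given and put $M=\Z\Delta$. If $\Phi$ is infinite, then $\Delta=M\ssm0$ by Theorem~\ref{thm:main}. Let $\Phi$ be finite, so that its norms are at least 2. Put $\Gamma=(\Delta^\times+\Delta^\times)\cap\Lambda_0\subset\Delta\cup0$. Let $\delta=\alpha+\beta\in\Gamma$ with $\alpha,\beta\in\Delta^\times$ of norm $N$, and let $\gamma\in\Delta$ satisfy $k=(\gamma|\alpha)\ne0$. For the sequence $\gamma,\alpha,\beta$ we have $g=z_2^{-N}(1-z_2/z_1)^k$, which contains $z_1^{-1}z_2^{1-N}$. Hence $\gamma+\delta\in\Delta$.

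Since $\delta=\gamma+(\delta-\gamma)$, and $\delta-\gamma\in\Delta$ by the same argument, $\gamma$ can now take the place of $\alpha$. By connectedness $\Delta^\times+\Gamma=\Delta^\times$. So $\Gamma$ is a group, and the fibres of $\Delta^\times\to\Phi$ are cosets of $\Gamma$. Lift a set of simple roots of $\Phi$ to $\Pi\subset\Delta$. By Lemma~\ref{lem:refl}(b), $\Delta\cap\Z\Pi$ projects onto $\Phi$; for $B_1'$ this is trivial. Therefore $M=\Z\Pi\oplus\Gamma$ and $\Delta=M(\Phi)$.

(b) We first show that the displayed set is closed. Let $R\subset V_0$ be the ring generated by the $h(-m)$ with $h\in\h_0$. Put $\mathfrak M=\sum_{\lambda\in\Sigma\cup Z}R\cdot[\lambda]$. For $r\in R$ we have $Y(ra,t)=(e^{tD}r)Y(a,t)$, and multiplication by $r$ commutes with all fields. So \eqref{eq:ope} shows that $\mathfrak M$ is a conformal subalgebra: all its products lie in the central subspace $\sum_{\delta\in Z}Rv_\delta$.

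Let $\alpha\in M_i(\Phi_i)$ be non-isotropic, and let $\beta\in\Sigma$ satisfy $(\alpha|\beta)<0$. Then $\alpha+\beta=s_\alpha\beta\in\Sigma$. By \eqref{eq:ope},
$$
v_\alpha(m)E(\beta;y)=\pm\operatorname{Res}_{t=y}t^m(t-y)^{(\alpha|\beta)}E(\alpha,\beta;t,y).
$$
If $(\alpha|\beta)=-1$, this is $\pm y^mE(\alpha+\beta;y)$. If $(\alpha|\beta)=-2$, the series $\varphi_\alpha'(y)E(\alpha+\beta;y)$ appears as well. In that case $\alpha\equiv2(\alpha+\beta)$ modulo $\h_0$, so its coefficients lie in $R\cdot[\alpha+\beta]$. Thus the mutually commuting algebras $\gL(M_i(\Phi_i))$ preserve $\mathfrak M$. Their sum with $\mathfrak M$ is a subalgebra whose roots form the displayed set. This set is irreducible for the same reason as in (a).

Conversely, let $\Delta$ be given. By (a), the roots lying over $\Phi_i$ generate a system $M_i(\Phi_i)\subset\Delta$. Let $\Sigma$ be the set of roots of norm 1. By partial summation, $\Sigma$ is stable under the required reflections and $Z\subset\Delta\cup0$. So the displayed set is a closed subset of $\Delta$ containing $\Delta^\times$, and it equals $\Delta$.
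\end{proof}

\begin{remark}
A system in (b) is finite if and only if $\Sigma$ is finite and all $M_i$ are positive definite. For instance, let $e^2=1$ and $0\ne\delta\in\Lambda_0$. Then $\{\pm2e,\ \pm e\pm\delta,\ \pm2\delta\}$ is a finite root system lying over $BC_1$. It is indecomposable in the sense of \cite{roit}, so type $BC$ has to be allowed in Lemma 9 and Theorem 3 of that paper.
\end{remark}

\subsection{Case when the form is indefinite}
If $\Lambda$ is not semi-positive definite, then by Theorem~\ref{thm:main} an irreducible spanning root system other than $\Lambda\ssm0$ has all norms at most 2. In even Lorentzian lattices the two rules of Lemma~\ref{lem:refl} characterize such systems. The proof adapts the description of the imaginary roots of a Kac--Moody algebra in \cite[\S5.3]{kac1}. For related results on subalgebras generated by real root vectors see \cite{hkv}.

\begin{theorem}\label{thm:lor}
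Let $\Lambda$ be an even non-degenerate lattice of signature $(n,1)$. A symmetric set $\Delta$ of non-zero vectors of norm at most 2 is a root system if and only if it is closed under partial summation and under the reflections in its vectors of norm 2.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:refl}. For the converse, let $\Delta^{\rm re}$ be the set of vectors of norm 2 in $\Delta$. The reflections in them generate a discrete hyperbolic reflection group $W$. Choose $\tau\in\Lambda$ of negative norm in the interior of a chamber, and call $-(\lambda|\tau)$ the {\it height} of $\lambda$. The walls of this chamber give a set $\Pi_0\subset\Delta^{\rm re}$ of vectors of positive height. They have pairwise non-positive products, their reflections generate $W$, and $\Delta^{\rm re}=W\Pi_0$, see \cite{vin}.

Let $\mathcal C$ be the set of lattice vectors of positive height and non-positive norm. It is $W$-stable. Two vectors of $\mathcal C$ have a negative product unless they are isotropic and proportional. Let $\Pi$ be the union of $\Pi_0$ and of the set of $\lambda\in\Delta\cap\mathcal C$ with $(\lambda|\Pi_0)\le0$. Distinct elements of $\Pi$ have non-positive products. Minimizing the height on $W$-orbits shows that $\Delta=\pm W\Pi\subset\cl{\Pi\cup-\Pi}$. We must prove the reverse inclusion.

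For $\alpha,\beta\in\Pi$, the elements $v_{-\alpha}$ and $v_\beta$ commute unless $\alpha=\beta\in\Pi_0$, and then their products lie in $\gH$. By induction on the length of \eqref{eq:normed},
$$
\gL(\Pi\cup-\Pi)\subset\gL(\Pi)+\gH+\gL(-\Pi).
$$
So it is enough to show that $\cl\Pi\subset\Delta$. The same decomposition holds in the lattice freely generated by any finite part of $\Pi$, with the same Gram matrix. Applying Lemma~\ref{lem:refl}(b) there, we see that $s_\alpha$ preserves $\cl\Pi\ssm\{\alpha\}$ for $\alpha\in\Pi_0$.

Suppose that $\lambda\in\cl\Pi\ssm\Delta$ has minimal height. Then $(\lambda|\Pi_0)\le0$ by minimality, and hence $(\lambda|\Pi)\le0$. Write $\lambda$ as the sum of a singular sequence $\alpha_1,\dots,\alpha_m\in\Pi$, where $m\ge2$. The graph on the indices with edges $(\alpha_i|\alpha_j)<0$ is connected, since otherwise all the products \eqref{eq:normed} would vanish.

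Let $I$ be a maximal set of indices with $\mu=\sum_{i\in I}\alpha_i\in\Delta$, and put $\nu=\lambda-\mu$. By partial summation, $(\mu|\alpha_j)\ge0$ for $j\notin I$, so $(\mu|\nu)\ge0$. Since $(\lambda|\mu)\le0$ and $(\lambda|\nu)\le0$, both $\mu$ and $\nu$ lie in $\mathcal C$. So they are isotropic and proportional. Therefore $\lambda^2=0$, and $(\lambda|\alpha_i)=0$ for all $i$.

An $\alpha_i\in\mathcal C$ would be proportional to $\lambda$, hence orthogonal to all the others, which is impossible. So the distinct $\alpha_i$ form a connected subset of $\Pi_0$ whose Gram matrix has a positive null vector. This is a symmetric affine Cartan matrix, and $\lambda$ is a multiple of its null root. By \cite[Proposition 6.3]{kac1}, $\alpha_1+\lambda\in W\Pi_0\subset\Delta$. Then $\lambda=(\alpha_1+\lambda)-\alpha_1\in\Delta$ by partial summation, a contradiction.
\end{proof}

In general the remaining class is much more complicated. The {\it Alon--Tarsi number} $AT(G)$ of a graph $G$ is the least $k$ such that the product of the $z_i-z_j$ over the edges of $G$ contains a monomial with all exponents less than $k$, see \cite{at}.

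\begin{proposition}\label{prop:at}
Let $G$ be a simple graph on $\{1,\dots,n\}$, and let $k\ge1$ and $N>2nk$ be integers. Let $\Lambda$ have a basis $\alpha_0,\dots,\alpha_n$ of vectors of norm $-N$. For distinct $i,j\ge1$ let $(\alpha_0|\alpha_i)=-k$, and let $(\alpha_i|\alpha_j)$ be 1 if $ij$ is an edge and 0 otherwise. Then $\lambda=\alpha_0+\dots+\alpha_n$ lies in the root system $\cl{\pm\alpha_0,\dots,\pm\alpha_n}$ if and only if $AT(G)\le k$.
\end{proposition}

\begin{proof}
A product \eqref{eq:normed} of $m$ generators has degree at most $-mN/2$. The degrees in $V_\lambda$ are at least $-(n+1)N/2-nk$. So a non-zero product lying in $V_\lambda$ involves each $v_{\alpha_i}$ once and nothing else. The $v_{\alpha_i}$ with $i\ge1$ commute with each other, so by quasisymmetry we may assume that $v_{\alpha_0}$ stands last. For such a sequence $g=\pm\prod_iz_i^{-k}\prod(z_i-z_j)$, the second product being over the edges.
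\end{proof}

For example, let $G$ be the line graph of a planar cubic graph and let $k=3$. The only monomial in question is $\prod z_i^2$. By Scheim's theorem \cite{scheim} its coefficient is non-zero exactly when the cubic graph has an edge 3-colouring. So the statement that $\lambda$ is a root for every bridgeless planar cubic graph is equivalent to the four colour theorem.

\subsection{The symmetry condition}

\begin{theorem}\label{thm:sym}
Let $\Delta$ be a closed set without vectors of norm 1 in a positive definite lattice. If $\beta_1+\dots+\beta_n=0$ with $\beta_i\in\Delta$, then all $-\beta_i$ lie in $\Delta$. In particular, if $\Delta$ is the set of roots of a homogeneous subalgebra that generates $V_\Lambda$ as a vertex algebra, then $\Delta=-\Delta$.
\end{theorem}

\begin{proof}
Put $\Delta^s=\Delta\cap-\Delta$. We claim that if $\gamma,\gamma'\in\Delta^s$ and $\beta=\gamma+\gamma'\in\Delta$, then $\beta\in\Delta^s$.

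If $(\gamma|\gamma')=0$ and $N=\gamma^2$, the sequence $-\gamma,-\gamma,\beta$ has $g=(z_2^{-1}-z_1^{-1})^N$. It is singular because $N\ge2$, so $\gamma'-\gamma\in\Delta$. Repeating this with $\gamma'$ gives $-\beta\in\Delta$.

Otherwise $\Phi=\cl{\pm\gamma,\pm\gamma'}\subset\Delta$ is irreducible. By Theorem~\ref{thm:pd}, either it consists of all non-zero vectors of $\Z\gamma+\Z\gamma'$, and we are done, or it is $A_1$, $C_1$, $C_2$, $A_2$ or $B_1'$. In the first four cases the Weyl group orbit of $\beta$ lies in $\Delta$ by Lemma~\ref{lem:refl}(b). For $A_1$, $C_1$ and $C_2$ it contains $-\beta$. For $A_2$ it contains the rotations of $\beta$ by $\pm2\pi/3$, and their partial sum is $-\beta$.

For $B_1'$ we have $\beta=2\gamma$. The sequence $-\gamma,-\gamma,2\gamma$ has $g=(z_1-z_2)^3z_1^{-6}z_2^{-6}$. So $\gamma(-1)^3\vac$ occurs in \eqref{eq:wick} with coefficient $\pm\frac16(z_1^2-z_2^2)^3z_1^{-6}z_2^{-6}$, which contains $z_1^{-2}z_2^{-4}$. By Lemma~\ref{lem:two}(b), $[e,-e]\subset\gL(\Delta)$ for $e=\gamma/\sqrt3$. Since $(e|\gamma)\notin\Z$, concatenation gives $[e,-e,-\gamma,-\gamma]\subset\gL(\Delta)$. The claim is proved.

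Now take a counterexample to the theorem with minimal $n$. No two of its terms are opposite. Since the form is positive definite, we may assume that $(\beta_1|\beta_2)<0$. Then $\gamma=\beta_1+\beta_2\in\Delta$, and by minimality $\gamma,\beta_3,\dots,\beta_n\in\Delta^s$. As $\gamma^2>0$, we may assume that $(\gamma|\beta_2)>0$. Then $-\beta_1=\beta_2-\gamma\in\Delta$. By the claim, $\beta_2=\gamma-\beta_1\in\Delta^s$ as well, a contradiction.

Finally, the roots of a subalgebra that generates $V_\Lambda$ generate $\Lambda$ as a monoid. So each of them occurs in a vanishing sum.
\end{proof}

The restriction on norms is needed. The subalgebra $\Bbbk\vac+[e]+[-e]+[e,e]$ of $V_{\Z e}$, where $e^2=1$, has roots $-e$, $e$ and $2e$.

\section{Conformal subalgebras stable under the Heisenberg algebra}\label{sec:alg}

\subsection{The classification}
We now pass from root systems to subalgebras. Here $\gH$-stability does matter. For instance, the kernel of $v_e(0)$ in $V_{\Z e}$, where $e^2=1$, is a proper subalgebra for which every non-zero vector is a root.

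\begin{theorem}\label{thm:alg}
Let $\Lambda$ be positive definite, and let $\Delta$ be an irreducible root system spanning $\Lambda$. The $\gH$-stable conformal subalgebras of $V_\Lambda$ with root system $\Delta$ are exactly the following:

\smallskip
\begin{center}
\begin{tabular}{rl}
$\Lambda\ssm0$:&$V_\Lambda$;\\
$A$, $D$, $E$, $B_n$ $(n\ge2)$:&$\gL(\Delta)$ and $\gL(\Delta)+\Bbbk[D]\omega$;\\
$B_1'$:&the $N=2$ superalgebra $\gL(\Delta)$;\\
$C_n$, $BC_n$:&$\gQ(\Delta)$;\\
$B_n^0$:&$\gQ(\Delta)$, \ $\gL(\Delta)+\gH+\Bbbk[D]\omega$, \ and\\
&$\gL(\Delta)+\Bbbk[D]\,p(D)\rho(-1)\vac$ for $p\in\Bbbk[D]$,
\end{tabular}
\end{center}
\smallskip
where $\rho=e_1+\dots+e_n$.
\end{theorem}

Together with Theorems~\ref{thm:pd} and \ref{thm:sym} this gives a statement with no hypothesis on the roots. They are connected because the lattice is indecomposable.

\begin{corollary}
Let $\Lambda$ be an even indecomposable positive definite lattice. Let $\gL\ne V_\Lambda$ be an $\gH$-stable conformal subalgebra that generates $V_\Lambda$ as a vertex algebra. Then either $\Lambda$ is a root lattice and $\gL$ is the affine conformal algebra or its extension by $\omega$, or $\Lambda=\Z C_n$ and $\gL=\gQ(C_n)$.
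\end{corollary}

The spaces listed in the theorem are $\gH$-stable subalgebras, because $\gH$ and $\omega$ preserve $\gL(\Delta)$. Conversely, let $\gL\ne V_\Lambda$ be $\gH$-stable with root system $\Delta$. Then $\gL\supset\gL(\Delta)\ni\vac$, so $\Delta$ is finite by Theorem~\ref{thm:main}. There are two cases.

\subsection{Case when $\gL$ contains a word $[e,-e]$ with $e^2=1$}
Apply Proposition~\ref{prop:frame} to the $\sigma$-stable subalgebra generated by $\gL(\Delta)$ and $[e,-e]$. We find that $\Delta$ is $B_n^0$, $C_n$ or $BC_n$, and that $\gQ(\Delta)\subset\gL\subset V_{\Z^n}$. Suppose that some $a\in\gL_\lambda$ has a non-zero component of exterior degree $d\ge3$.

Let $\Delta=B_n^0$. A monomial of degree $d$ in $a$ has two factors of weights $e_i,e_j$ or $-e_i,-e_j$, possibly with $i=j$. All partial derivatives preserve $\gL$. Differentiating with respect to the other factors produces the root $\pm(e_i+e_j)$, a contradiction.

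Let $\Delta\supset C_n$. For the given $d$, choose $a$ with maximal $(\lambda|e_1)$. Since $\lambda\ne de_1$, its component of exterior degree $d$ involves some $v_f(-m)$ with $f\ne e_1$. Put $b=(D^Mv_{e_1})(-1)v_{-f}\in\gL$, with $M$ odd. The operator $b(0)$ is a derivation of the exterior algebra. Up to non-zero factors it sends $v_f(-m)$ to $v_{e_1}(-m-M)$ and $v_{-e_1}(-m)$ to $v_{-f}(-m-M)$, and it kills the other generators. (For $f=-e_1$ the two contributions add up, because $M$ is odd.) For large $M$ the terms containing the $v_{e_1}(-m-M)$ cannot cancel. So $b(0)a\in\gL_{\lambda+e_1-f}$ has a non-zero component of exterior degree $d$, contrary to the choice of $a$.

Hence $\gL=\gQ(\Delta)$.

\subsection{Case when $\gL$ contains no such word}
By Lemma~\ref{lem:two}(b) there are no roots of norm 4. So $\Delta$ is of type $A$, $D$, $E$, $B$, $B^0$ or $B_1'$.

\begin{lemma}\label{lem:rootsp}
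We have $\gL_\beta=\Bbbk[D]v_\beta$ for all $\beta\in\Delta$.
\end{lemma}

\begin{proof}
Suppose not, and take $Pv_\beta\in\gL_\beta\ssm\Bbbk[D]v_\beta$ of minimal order $d$. The highest order part of $D^kv_\beta$ is $\beta(-1)^kv_\beta$. By $\gH$-stability and minimality, all partial derivatives of the highest order part of $P$ are scalar multiples of $\beta(-1)^{d-1}$. If $d\ge2$, this part is then a multiple of $\beta(-1)^d$, and subtracting a multiple of $D^dv_\beta$ lowers the order. So $d=1$, and we may take $P=\sum_{k=1}^mh_k(-k)\notin\Bbbk\beta(-1)$ with $h_m\ne0$.

Let $\Lambda$ have rank 1, and put $N=\beta^2\le3$. Then $m\ge2$, and we may take $h_m=\beta$. Wick's formula gives
$$
Y(Pv_\beta,z)Pv_\beta=\pm N\Big(\frac m2\binom{2m}m-N\Big)z^{N-2m}v_{2\beta}+\text{higher powers of }z.
$$
The coefficient is non-zero and $N-2m<0$. So $2\beta\in\Delta$, which is false.

Let the rank be at least 2. By \eqref{eq:vo},
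\begin{equation}\label{eq:test}
\gamma\in\Delta,\quad\beta+\gamma\notin\Delta\cup0\quad\Longrightarrow\quad(\gamma|h_k)=0\ \text{ for }k>(\beta|\gamma).
\end{equation}
In each of our types the roots $\gamma$ with $(\beta|\gamma)=1$ span $\h$. So $m=1$, and we may assume that $P=h(-1)$ with $0\ne h\perp\beta$.

Suppose that $\beta^2=1$, say $\beta=e_1$. For $B_n^0$ apply \eqref{eq:test} to $\gamma=e_j$, $j>1$. For $B_n$ with $n\ge3$ apply it to $\gamma=e_i\pm e_j$, $i,j>1$. In both cases $h=0$, a contradiction. For $B_2$ we may take $h=e_2$. Then $Y(Pv_\beta,z)Pv_\beta=\pm z^{-1}v_{2\beta}+\cdots$, again a contradiction.

Suppose that $\beta^2=2$. By \eqref{eq:test}, $h$ is orthogonal to all roots orthogonal to $\beta$. In each type these roots and $\beta$ span a subspace of codimension at most 1. So $h$ is proportional to a lattice vector, and we can rescale it so that $h^2=2$. Then $e=(\beta+h)/2$ and $e'=(\beta-h)/2$ are orthonormal, and $\gL$ contains
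$$
v_{-\beta}(0)\,h(-1)v_\beta=\pm h(-1)\beta(-1)\vac=\pm2(\omega_e-\omega_{e'}).
$$
The operators $(\omega_e-\omega_{e'})(0)$ and $D$ act on $E(e,e';x,y)$ and on $E(-e,-e';x,y)$ as $\partial_x-\partial_y$ and $\partial_x+\partial_y$. So $\gL$ contains $[e,e']$ and $[-e,-e']$. Their contraction is $[e,-e]$, which we have excluded.
\end{proof}

\begin{lemma}\label{lem:zero}
Either $\gL_0\subset\gH$ or $\gL_0=\gH+\Bbbk[D]\omega$.
\end{lemma}

\begin{proof}
Suppose that $\gL_0\not\subset\gH$. By $\gH$-stability, $\gL_0$ has an element of order exactly 2. Let $q$ be its quadratic part. For $\beta\in\Delta$, let $X_\beta$ be the space of homogeneous quadratic polynomials $r$ such that $v_\beta(m)r\in\Bbbk[D]v_\beta$ for all $m\ge0$. It contains $\Bbbk[D]\omega$, and it contains $q$ by Lemma~\ref{lem:rootsp}. By \eqref{eq:vo},
$$
Y(v_\beta,z)r=\exp\varphi_\beta(z)\Big(r-\sum_{k\ge1}\frac{z^{-k}}k\beta(k)r+c(z)\Big)v_\beta,\qquad c(z)\in\Bbbk[z^{-1}].
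$$
The term $c(z)$ contributes only elements of $\Bbbk[D]v_\beta$. So if $r\in X_\beta$ and $k$ is maximal with $\beta(k)r\ne0$, then $\beta(k)r\in\Bbbk\beta(-1)\vac$. On the other hand, $\beta(k)D^{k-1}\omega=k!\,\beta(-1)\vac$ and $\beta(l)D^{k-1}\omega=0$ for $l>k$. By descending induction on $k$ we find a polynomial $p_\beta$ such that all $\beta(k)$, $k\ge1$, kill $q-p_\beta(D)\omega$.

Let $\beta,\gamma\in\Delta$ and $(\beta|\gamma)\ne0$. Then $\gamma(1)\beta(k)$ kills $(p_\beta-p_\gamma)(D)\omega$ for all $k\ge1$, and the leading coefficient shows that $p_\beta=p_\gamma$. Since $\Delta$ is connected and spans $\h$, we get $q=p(D)\omega$ for a polynomial $p$, of degree $d$ say. Applying the operators $h(d+1)$ gives $\gH\subset\gL$, and so $q\in\gL$. Now $q(2d+1)q$ is a non-zero multiple of $\omega$ modulo $\Bbbk\vac$. Thus the elements of order at most 2 in $\gL_0$ form exactly $\gH+\Bbbk[D]\omega$.

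If $\gL_0$ is larger, it has an element of order 3. All partial derivatives of its cubic part $u$ lie in $\Bbbk[D]\omega$. Fix an orthonormal basis of $\h$. No monomial of $\Bbbk[D]\omega$ involves two different basis vectors, so the same is true for $u$. Hence each partial derivative of $u$ involves only one basis vector. A non-zero element of $\Bbbk[D]\omega$ involves all of them, so $\h=\Bbbk e$ with $e^2=1$.

Encode a homogeneous polynomial $r$ of order $s$ by the symmetric polynomial
$$
\hat r=\sum_{k_1,\dots,k_s\ge1}\big(e(k_1)\cdots e(k_s)r\big)\prod_i\frac{x_i^{k_i-1}}{k_i!}.
$$
Then $\hat\omega=1$, and $D$ becomes multiplication by $x_1+\dots+x_s$. So $\hat u$ is a polynomial in $x_1$ and $x_2+x_3$. Being symmetric, it is a polynomial in $x_1+x_2+x_3$, which means that $u\in\Bbbk[D]e(-1)^3\vac$.

Since $\omega\in\gL$, the algebra $\gL$ is graded by degree. So it contains an element of degree $k+3$ equal to $D^ke(-1)^3\vac$ plus terms of lower order. The operator $\omega(2)$ preserves the order on $V_0$, and $\omega(2)^kD^ke(-1)^3\vac$ is a non-zero multiple of $e(-1)^3\vac$. By Lemma~\ref{lem:two}(b), $[e,-e]\subset\gL$, which we have excluded.
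\end{proof}

To finish the proof of Theorem~\ref{thm:alg}, note that $\gL=\gL(\Delta)+\gL_0$ by Lemma~\ref{lem:rootsp}. The space $\gL(\Delta)_0$ equals $\gH$ in types $A$, $D$, $E$ and $B_n$, $n\ge2$. It equals $\gH+\Bbbk[D]\omega$ in type $B_1'$. In type $B_n^0$ it is a complement to $\Bbbk[D]\rho(-1)\vac$ in $\gH$. Lemma~\ref{lem:zero} now leaves only the listed possibilities.\qed

\begin{thebibliography}{99}

\bibitem{at} N.~Alon and M.~Tarsi. Colorings and orientations of graphs. {\it Combinatorica}, 12:125--134, 1992.

\bibitem{bor} R.~E. Borcherds. Vertex algebras, Kac--Moody algebras, and the Monster. {\it Proc. Nat. Acad. Sci. U.S.A.}, 83:3068--3071, 1986.

\bibitem{fs} B.~L. Feigin and A.~V. Stoyanovsky. Quasi-particles models for the representations of Lie algebras and geometry of flag manifold. arXiv:hep-th/9308079.

\bibitem{fk} I.~B. Frenkel and V.~G. Kac. Basic representations of affine Lie algebras and dual resonance models. {\it Invent. Math.}, 62:23--66, 1980.

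\bibitem{good} I.~J. Good. Short proof of a conjecture by Dyson. {\it J. Math. Phys.}, 11:1884, 1970.

\bibitem{hkv} I.~Habib, D.~Kus and R.~Venkatesh. Root generated subalgebras of symmetrizable Kac--Moody algebras. arXiv:2311.12583.

\bibitem{kac1} V.~G. Kac. {\it Infinite Dimensional Lie Algebras}. Cambridge University Press, third edition, 1990.

\bibitem{kac2} V.~G. Kac. {\it Vertex Algebras for Beginners}. American Mathematical Society, second edition, 1998.

\bibitem{kaw} K.~Kawasetsu. The free generalized vertex algebras and generalized principal subspaces. arXiv:1502.05276.

\bibitem{mp} A.~Milas and M.~Penn. Lattice vertex algebras and combinatorial bases: general case and $\mathcal W$-algebras. {\it New York J. Math.}, 18:621--650, 2012.

\bibitem{roit} M.~Roitman. Conformal subalgebras of lattice vertex algebras. arXiv:math/0011243.

\bibitem{comb} M.~Roitman. Combinatorics of free vertex algebras. {\it J. Algebra}, 255:297--323, 2002.

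\bibitem{scheim} D.~E. Scheim. The number of edge 3-colorings of a planar cubic graph as a permanent. {\it Discrete Math.}, 8:377--382, 1974.

\bibitem{segal} G.~Segal. Unitary representations of some infinite dimensional groups. {\it Comm. Math. Phys.}, 80:301--342, 1981.

\bibitem{vin} E.~B. Vinberg. Hyperbolic reflection groups. {\it Russian Math. Surveys}, 40:31--75, 1985.

\end{thebibliography}

\end{document}
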